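\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand\cF{\mathcal{F}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title{Optimal colour diversity of Hamilton cycles in Dirac graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many distinct colours can be guaranteed on a Hamilton cycle of a properly edge-coloured graph? Cheng, Huang, Liu, Wang and Yan showed that minimum degree $cn$ with $c>1/2$ forces $cn-O(n^{1/2})$ colours, and Peng and Yan conjectured that minimum degree $n/2$ forces $n/2-o(n)$ colours. For large $n$ and every properly edge-coloured $n$-vertex graph $G$ with $\delta(G)\ge n/2$, we prove the following.
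\begin{itemize}
\item $G$ contains a Hamilton cycle with at least $\delta(G)-1$ distinct colours.
\item If $\delta(G)\le n-Cn^{4/5}$, where $C$ is an absolute constant, then $G$ contains a Hamilton cycle with at least $\delta(G)$ distinct colours.
\end{itemize}
Neither bound can be increased by one. In particular, the conjecture of Peng and Yan holds with no error term.
\end{abstract}

\maketitle

\section{Introduction}

A subgraph of an edge-coloured graph is \emph{rainbow} if no colour is repeated on it. A proper edge-colouring may have too few colours to admit a rainbow Hamilton cycle, and one then asks for a Hamilton cycle with as many colours as possible. We study this question for \emph{Dirac graphs}, the $n$-vertex graphs of minimum degree at least $n/2$.

\subsection{Hamilton cycles in Dirac graphs}

The problem began with complete graphs. Maamoun and Meyniel~\cite{MM} found proper colourings of $K_n$ with no rainbow Hamilton path. Andersen~\cite{A} showed that there is always a Hamilton cycle with $n-O(\sqrt n)$ colours, and Balogh and Molla~\cite{BM} reduced the error to $O(\log^2n)$. Building on work of Montgomery~\cite{Mo}, Bowtell, Montgomery, M\"uyesser and Pokrovskiy recently proved the following theorem, which gives a Hamilton cycle with $n-2$ colours.

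\begin{theorem}[\cite{BMMP}]\label{thm:BMMP}
For sufficiently large $n$, every properly edge-coloured $K_n$ contains a rainbow path on $n-1$ vertices. If the colouring uses at least $n$ colours, then there is a rainbow Hamilton path.
\end{theorem}

Less is known under a minimum degree condition. Coulson and Perarnau~\cite{CP} found rainbow Hamilton cycles in Dirac graphs whose colour classes are small. For arbitrary proper colourings, Peng and Yan~\cite{PY} obtained $n/4-o(n)$ colours and made the following conjecture.

\begin{conjecture}[\cite{PY}]\label{conj:PY}
Every properly edge-coloured Dirac graph on $n$ vertices has a Hamilton cycle with $n/2-o(n)$ distinct colours.
\end{conjecture}

The closest result to ours is due to Cheng, Huang, Liu, Wang and Yan~\cite{CHLWY}. They proved that, for fixed $c>1/2$, minimum degree $cn$ forces a Hamilton cycle with $cn-O(\sqrt n)$ colours, and they left the case $c=1/2$ open. Our first theorem includes this case and removes the error term for every fixed $c<1$.

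\begin{theorem}\label{thm:exact}
There is a constant $C$ such that the following holds for all integers $n,d$ with $n/2\le d\le n-Cn^{4/5}$. Every properly edge-coloured $n$-vertex graph $G$ with $\delta(G)\ge d$ contains a Hamilton cycle with at least $d$ distinct colours.
\end{theorem}

This proves Conjecture~\ref{conj:PY}. The conclusion fails for $d=n-1$, but our second theorem shows that at most one colour is ever lost.

\begin{theorem}\label{thm:main}
Let $n$ be sufficiently large. Every properly edge-coloured $n$-vertex graph $G$ with $\delta(G)\ge d\ge n/2$ contains a Hamilton cycle with at least $d-1$ distinct colours.
\end{theorem}

Theorem~\ref{thm:main} uses Theorem~\ref{thm:BMMP} as a black box, whereas Theorem~\ref{thm:exact} is independent of it. Known colourings show that both bounds are sharp.

\begin{proposition}\label{prop:sharp}
For even $n$ and every $d\le n-1$, some $d$-regular graph on $n$ vertices has a proper edge-colouring with only $d$ colours. If $n\ge4$ is a power of two, then $K_n$ has a proper edge-colouring in which every Hamilton cycle has at most $n-2$ colours.
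\end{proposition}

\subsection{Rainbow linear forests}

As observed in~\cite{CHLWY}, a large linear forest in a Dirac graph may be far from lying on a Hamilton cycle. The approach taken there is to find a forest with few paths and to connect them through a reservoir. Setting the reservoir aside costs colours, so we proceed differently. We allow many paths and control their endpoints, so that the paths can be joined directly. The two structural results behind Theorems~\ref{thm:exact} and~\ref{thm:main} are as follows.

\begin{theorem}\label{thm:forest}
Let $n$ be sufficiently large and $n/2\le d\le n-25n^{4/5}$. Let $G$ be a properly edge-coloured $n$-vertex graph with $\delta(G)\ge d$, and let $W$ be a set of at most $d-n/2$ vertices. Then $G$ has a rainbow spanning linear forest $F$ with exactly $d$ edges such that, with at most $60n^{4/5}$ exceptions, every vertex has degree at least one in $F$ and every vertex of $W$ has degree two in $F$.
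\end{theorem}

\begin{theorem}\label{thm:isolated}
Let $n$ be sufficiently large, and let $G$ be a properly edge-coloured $n$-vertex graph with $\delta(G)\ge d\ge 7n/8$. If $G$ has a rainbow spanning linear forest with $d-1$ edges, then it has one with $d-1$ edges and at most one isolated vertex.
\end{theorem}

The exchanges used for Theorem~\ref{thm:forest} go back to Woolbright~\cite{W}, Brouwer, de Vries and Wieringa~\cite{BVW} and Andersen~\cite{A}, and they also drive the arguments of~\cite{APS,CHLWY}. The idea of following only exchanges that can be made in many ways is familiar from work on rainbow matchings~\cite{KY,Po}. Here we must run such an argument when a vertex may see just one unused colour. Theorem~\ref{thm:isolated} is proved by playing two isolated vertices against each other. At the threshold $d=n/2$ we also use the standard division of Dirac graphs into non-extremal and extremal ones; see, for example,~\cite{KLS}.

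\medskip
\noindent\textbf{Organisation of the paper.} Section~\ref{sec:exact} proves Theorem~\ref{thm:forest} and deduces Theorem~\ref{thm:exact}. Section~\ref{sec:dense} proves Theorem~\ref{thm:isolated} and deduces Theorem~\ref{thm:main}. The colourings for Proposition~\ref{prop:sharp} appear in Section~\ref{sec:constructions}, and Section~\ref{sec:conclusion} describes what remains open.

\section{Colourful Hamilton cycles in Dirac graphs}\label{sec:exact}

In this section and the next, $G$ is a graph on a set $V$ of $n$ vertices, $n$ is large, $\chi$ is a proper edge-colouring of $G$, and $\delta(G)\ge d\ge n/2$. Put
\[
k=n-d,
\]
so that each vertex is non-adjacent to at most $k-1$ others. Linear forests are spanning, and an isolated vertex counts as a path. Thus a linear forest with $d$ edges has $k$ paths. An \emph{end} is a vertex of degree at most one. A colour is \emph{missing} from $F$ if it does not appear on $F$, and a \emph{missing edge} is an edge of $G$ with a missing colour.

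If $F$ is a rainbow subgraph of a properly coloured graph $H$ and $E\subseteq E(F)$, then each vertex of $H$ meets at least
\begin{equation}\label{eq:count}
\delta(H)-e(F)+|E|
\end{equation}
edges whose colours are missing from $F$ or appear on $E$.

\subsection{Rainbow path-forests}

To prove Theorem~\ref{thm:forest}, we start from a union of two matchings with almost $d$ edges and gain the remaining edges one at a time. The key lemma gains an edge by a short sequence of exchanges.

\begin{lemma}\label{lem:augment}
Let $F$ be a rainbow linear forest in $G$ with at most $d-1$ edges. Let $T$ be a set of $t\ge25n^{4/5}$ ends lying on distinct paths of $F$. Then a rainbow linear forest with $e(F)+1$ edges can be obtained from $F$ by deleting edges $y_1z_1,\dots,y_{\ell-1}z_{\ell-1}$ and adding edges $u_1z_1,\dots,u_\ell z_\ell$, where $\ell\le90n/t$ and $u_1,\dots,u_\ell$ are distinct vertices of $T$.
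\end{lemma}

\begin{proof}
Orient the paths of $F$ so that each vertex of $T$ is a first vertex. Let $Y$ be the set of vertices that are not first. For $z\in Y$, write $z^-$ for its predecessor and put $f(z)=\chi(z^-z)$. Let $C_0$ be the set of missing colours.

A \emph{route} of length $\ell$ from a colour set $\Gamma$ to a vertex $z$ is a sequence of edges $u_1z_1,\dots,u_\ell z_\ell$ with $z_\ell=z$ such that
\[
\chi(u_1z_1)\in\Gamma,\qquad z_j\in Y\ \text{ and }\ \chi(u_{j+1}z_{j+1})=f(z_j)\quad(1\le j<\ell),
\]
and the \emph{sources} $u_1,\dots,u_\ell$ are distinct vertices of $T$. The route is \emph{augmenting} if $\Gamma=C_0$ and $z$ is a first vertex other than a source.

In a shortest augmenting route the $z_j$ are distinct, since a repetition could be cut out. Deleting $z_j^-z_j$ for all $j<\ell$ splits $F$ into oriented subpaths, and the edges $u_jz_j$ form a matching on their first vertices. Adding these edges therefore gives a linear forest, whose colours are those of $F$ and one from $C_0$. So it is enough to find a short augmenting route.

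Set $L=4(\lfloor10n/t\rfloor+1)$, $h=2L+2$ and $q=\lfloor\sqrt{t/2}\rfloor$. Since $25n^{4/5}\le t\le n$, we have
\begin{equation}\label{eq:param}
h\le90n/t,\qquad hn\le tq/12,\qquad h\le q.
\end{equation}
Suppose that no augmenting route has length at most $h$. Put $Z_0=\varnothing$. Given $Z_i$, let $C_i=C_0\cup f(Z_i\cap Y)$, and let $Z_{i+1}$ be the set of vertices $z$ with the following property: for every set $X$ of at most $h$ vertices, some route of length at most two from $C_i$ to $z$ has no source in $X$. The sets $Z_i$ increase with $i$, and
\begin{equation}\label{eq:few}
\text{each $z\notin Z_{i+1}$ is joined to $T$ by at most $h$ edges with colours in $C_i$.}
\end{equation}

Let $i\le L$, and consider a route of length at most two from $C_i$ to a vertex $z$ that is not one of its sources. If its first colour is $f(z')$ with $z'\in Z_i\cap Y$, prefix a route of length at most two from $C_{i-1}$ to $z'$ whose sources avoid $z$ and the sources already used. Repeating this gives a route from $C_0$ to $z$ of length at most $h$. It is not augmenting, so $z\in Y$. In particular $Z_i\subseteq Y$ for all $i\le L$. Write $\Delta_i=|Z_i\setminus Z_{i-1}|$.

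\begin{claim}\label{cl:small}
If $1\le i<L$ and $\Delta_i\le q$, then $\Delta_{i+1}\ge t/4$.
\end{claim}

\begin{poc}
By~\eqref{eq:few}, a vertex outside $Z_i$ is joined to $T$ by at most $h+\Delta_i\le2q$ edges with colours in $C_i$. By~\eqref{eq:count}, each $u\in T$ has such an edge to a vertex outside $Z_i$. This vertex lies in $Y$, as shown above. Since $t/(2q)\ge q$, there are a set $Y'\subseteq Y\setminus Z_i$ of size $q$ and distinct vertices $u(z')\in T$, for $z'\in Y'$, with $\chi(u(z')z')\in C_i$.

By~\eqref{eq:count}, there are at least $t(q+1)$ pairs $(u,z)$ with $u\in T$, $z\notin Z_i$ and $\chi(uz)\in C_i\cup f(Y')$. Discard the at most $q$ pairs in which $u=u(z')$ and $\chi(uz)=f(z')$ for some $z'\in Y'$. Each $z$ is the second entry of at most $3q$ remaining pairs.

A remaining pair with $\chi(uz)=f(z')$ and $z'\in Y'$ gives the route $u(z')z',uz$ from $C_i$ to $z$. For fixed $z$, any vertex is a source of at most two of these routes. Hence a vertex $z\notin Z_{i+1}$ is the second entry of at most $2h$ such pairs, and of at most $3h$ remaining pairs in all. Therefore $tq\le3q\Delta_{i+1}+3hn$, and~\eqref{eq:param} gives the claim.
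\end{poc}

Next let $2\le j<L$. By~\eqref{eq:count}, each $u\in T$ has at least $\Delta_j$ edges with colours in $C_j$ to vertices outside $Z_{j-1}$. By~\eqref{eq:few}, each such vertex receives at most $h+\Delta_{j-1}+\Delta_j$ of these edges, and at most $h$ if it lies outside $Z_{j+1}$. Thus
\[
t\Delta_j\le(\Delta_j+\Delta_{j+1})(h+\Delta_{j-1}+\Delta_j)+hn.
\]
When $\Delta_j>q$, it follows from~\eqref{eq:param} that
\begin{equation}\label{eq:window}
\tfrac{11}{12}\,t\Delta_j\le(\Delta_j+\Delta_{j+1})(\Delta_{j-1}+2\Delta_j).
\end{equation}

Suppose that $\Delta_{i-1},\dots,\Delta_{i+2}$ are all less than $t/10$, where $2\le i\le L-2$. Claim~\ref{cl:small} gives $\Delta_i,\Delta_{i+1}>q$. For $j=i$, the last factor in~\eqref{eq:window} is less than $3t/10$, which forces $\Delta_{i+1}>\Delta_i$. For $j=i+1$, the right-hand side is then less than $(t/5)\cdot3\Delta_{i+1}$, a contradiction. So among any four consecutive terms of $\Delta_1,\dots,\Delta_L$, one is at least $t/10$. This gives $|Z_L|\ge Lt/40>n$, which is impossible.
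\end{proof}

The next lemma supplies the starting forest. The case $M=W=\varnothing$ is, up to the error term, a theorem of Gy\'arf\'as and S\'ark\"ozy~\cite{GS}.

\begin{lemma}\label{lem:matching}
Let $H$ be a properly edge-coloured graph on $n$ vertices, where $n$ is large, and put $s=n^{3/4}$. Let $M$ be a rainbow matching in $H$, let $r$ be an integer with
\[
0\le r\le\min\{\delta(H)-e(M),\,n/2\}-s,
\]
and let $W$ be a set of at most $r$ vertices. Then $H-E(M)$ has a matching $M'$ with $r$ edges such that $M\cup M'$ is a rainbow linear forest and $M'$ covers all but at most $s$ vertices of $W$.
\end{lemma}

\begin{proof}
Call a matching $M'$ of $H-E(M)$ \emph{admissible} if $M\cup M'$ is a rainbow linear forest.

\begin{claim}\label{cl:matching}
Let $M'$ be admissible with at most $r$ edges, and let $T$ be a set of at least $s$ vertices not covered by $M'$. Then, for some $\ell$, there is an admissible matching with $e(M')+1$ edges that covers $\ell$ vertices of $T$ and all but at most $\ell-1$ vertices of $V(M')$.
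\end{claim}

\begin{poc}
Let $F=M\cup M'$, let $C_0$ be the set of missing colours, and put $Z_0=\varnothing$. Given $Z_i$, let $E_i$ be the set of edges of $M'$ meeting $Z_i$, and put $C_i=C_0\cup\chi(E_i)$. Let $Z_{i+1}$ be the set of vertices joined to $T$ by at least $\sqrt n/2$ edges with colours in $C_i$. By~\eqref{eq:count},
\[
|T|(s+|E_i|)\le|T||Z_{i+1}|+n^{3/2}/2,
\]
so $|Z_{i+1}|\ge|E_i|+s/2$. Consequently $|E_i|<|Z_i|$ for some $i\le2n^{1/4}+1$. Then $Z_i$ contains a vertex not covered by $M'$, or both endpoints of an edge of $M'$. In the first case, declare that vertex \emph{open}. In the second, delete that edge and declare both its endpoints open.

While there is an open vertex $z\in Z_j$, close it by adding an edge $uz$ with $u\in T$ and $\chi(uz)\in C_{j-1}$. If $\chi(uz)\notin C_0$, delete the edge of $E_{j-1}$ with this colour, and declare open one of its endpoints in $Z_{j-1}$. The index decreases, so at most $2i$ edges are added.

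We choose each $uz$ so that its colour is not on a previously added or deleted edge. We also require that the path of $F$ containing $u$ has no vertex that is or has been open, and no previously chosen $u$. A path of $F$ contains at most two vertices of $T$, so these conditions exclude only $O(n^{1/4})$ of the at least $\sqrt n/2$ choices. Each new edge attaches a path of $F$ untouched by earlier new edges, so no cycle is created. We obtain an admissible matching by adding $\ell$ edges and deleting $\ell-1$, and at least one endpoint of each deleted edge is covered again.
\end{poc}

Since $n-2r\ge s$, repeated use of the claim gives an admissible matching with $r$ edges. Choose one covering as many vertices of $W$ as possible. If more than $s$ vertices of $W$ are uncovered, apply the claim with $T$ equal to this set. The new matching covers more of $W$ and has $r+1>|W|$ edges. Deleting an edge disjoint from $W$ contradicts our choice.
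\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
Put $s=n^{3/4}$ and $t=\lceil25n^{4/5}\rceil\le k$. For a linear forest $F$, define
\[
b(F)=\sum_{v\in W}\big(2-d_F(v)\big)+\big|\{v\notin W:d_F(v)=0\}\big|.
\]
We need a rainbow linear forest with $d$ edges and $b(F)\le60n^{4/5}$.

Lemma~\ref{lem:matching}, applied with an empty matching and an empty set, gives a rainbow matching $M$ with $\lfloor n/2-s\rfloor$ edges. Apply it again to $M$ and $W$, with $r=\lfloor d-e(M)-s\rfloor$. This is allowed because $r\ge\lfloor d-n/2\rfloor\ge|W|$ and $k\ge s+1$. We get a rainbow linear forest $F=M\cup M'$ with fewer than $d$ edges and $b(F)\le4s$.

We now apply Lemma~\ref{lem:augment} until there are $d$ edges. At each stage there are more than $k\ge t$ paths. Call an end \emph{costly} if it is isolated or belongs to $W$. Raising the degree of a costly end by one decreases $b$ by one. Lowering any degree by one increases $b$ by at most one.

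If at least $t$ paths have a costly end, choose $T$ to consist of costly ends. The lemma raises the degrees of $u_1,\dots,u_\ell,z_\ell$ and lowers those of $y_1,\dots,y_{\ell-1}$, so $b$ decreases. Otherwise $b(F)<2t$, and any choice of $T$ increases $b$ by at most $90n/t$. Hence $b(F)\le2t+90n/t\le60n^{4/5}$ throughout.
\end{proof}

\subsection{Extending linear forests}

We use three known results on cycles. The first was conjectured by H\"aggkvist~\cite{H}, who proved it for perfect matchings.

\begin{theorem}[Berman~\cite{Be}]\label{thm:Berman}
Let $H$ be a graph on $N\ge3$ vertices in which any two non-adjacent vertices have degree sum at least $N+1$. Then every matching of $H$ is contained in a cycle.
\end{theorem}

\begin{theorem}[Ghouila-Houri~\cite{GH}]\label{thm:GH}
A digraph on $p\ge2$ vertices with all indegrees and outdegrees at least $p/2$ has a directed Hamilton cycle.
\end{theorem}

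A digraph on $p$ vertices is a \emph{robust $(\nu,\tau)$-outexpander} if, for every vertex set $S$ with $\tau p<|S|<(1-\tau)p$, at least $|S|+\nu p$ vertices have at least $\nu p$ inneighbours in $S$.

\begin{theorem}[K\"uhn, Osthus and Treglown~\cite{KOT}]\label{thm:KOT}
For every $\eta>0$ there is $\tau>0$ such that, for every $0<\nu\le\tau$ and all sufficiently large $p$, every robust $(\nu,\tau)$-outexpander on $p$ vertices with all indegrees and outdegrees at least $\eta p$ has a directed Hamilton cycle.
\end{theorem}

Write $\overline N(v)$ for the set of vertices other than $v$ that are not adjacent to $v$ in $G$.

\begin{lemma}\label{lem:extend}
A linear forest $F\subseteq G$ with $p\ge2$ paths lies on a Hamilton cycle of $G$ in each of the following cases.
\begin{enumerate}
\item[(i)] $\sum_{w\in\overline N(v)}(2-d_F(w))\le p-2$ for every vertex $v$.
\item[(ii)] $p=k+1$ and $F$ has at most one isolated vertex.
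\end{enumerate}
\end{lemma}

\begin{proof}
For (i), form a graph $H$ on the ends of $F$, taking two copies of each isolated vertex. Join the two vertices representing each path; these edges form a perfect matching. Join vertices representing different paths whenever they are adjacent in $G$. Then $H$ has $2p$ vertices and minimum degree at least $p+1$. By Theorem~\ref{thm:Berman}, the matching lies on a cycle. Replacing its edges by the paths of $F$ gives the required Hamilton cycle.

For (ii), if there is no isolated vertex then (i) applies, since $|\overline N(v)|\le k-1$. Otherwise form $H$ in the same way, but with only one copy of the isolated vertex $v$. Now $H$ has $2k+1$ vertices and minimum degree at least $k+1$, so the $k$ matching edges lie on a cycle. If this cycle contains $v$, we are done. If not, its other $k$ edges partition $V(H)\setminus\{v\}$ into pairs. Since $v$ has at least $k+1$ neighbours in $H$, it is adjacent to both vertices of some pair and can be inserted between them.
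\end{proof}

For the extremal graphs we need a one-sided variant of known results on rainbow matchings and minimum degree (compare~\cite{GS,LT}).

\begin{lemma}\label{lem:onesided}
Let $\rho\ge0$ be an integer. Suppose that a properly edge-coloured graph has a set $\Sigma$ of at least $20\rho$ vertices, each of degree at least $\rho$. Then it has a rainbow matching with $\rho$ edges, all meeting $\Sigma$.
\end{lemma}

\begin{proof}
We use induction on $\rho$, the case $\rho=0$ being trivial. Delete all edges disjoint from $\Sigma$; at least $10\rho^2$ edges remain. Suppose that some vertex has degree at least $3\rho$, or some colour has at least $2\rho$ edges. Remove that vertex or colour and apply induction. The resulting matching of size $\rho-1$ can be extended by an edge at that vertex or of that colour. Otherwise each edge shares a vertex or colour with fewer than $8\rho$ edges, itself included, and a greedy choice succeeds.
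\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}

Suppose that no constant $C$ works. Then there is a sequence of counterexamples with $k/n^{4/5}\to\infty$, and hence $n\to\infty$. Asymptotic notation refers to this sequence, and we pass to subsequences freely. In particular, assume that $k/n\to\kappa\in[0,1/2]$. For $X,Y\subseteq V$, let $e(X,Y)$ count the ordered adjacent pairs in $X\times Y$. After passing to a subsequence, one of the following three cases holds.

\medskip
\noindent\textbf{Case 1: $\kappa<1/2$.}
Put each vertex into $W$ independently with probability $\theta=(1/2-\kappa)/2$. By Chernoff's bound, we can fix an outcome with $|W|\le d-n/2$ and
\[
|\overline N(v)\setminus W|\le(1-\theta)k+o(k)\qquad\text{for all }v\in V.
\]
The forest $F$ from Theorem~\ref{thm:forest} has $d$ colours and $k$ paths. For every vertex $v$,
\[
\sum_{w\in\overline N(v)}(2-d_F(w))\le|\overline N(v)\setminus W|+O(n^{4/5})\le k-2.
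\]
By Lemma~\ref{lem:extend}(i), $F$ lies on a Hamilton cycle, a contradiction.

\medskip
\noindent\textbf{Case 2: $\kappa=1/2$, and for some fixed $0<\alpha<1/2$ we have $e(X,Y)>\alpha n^2$ whenever $|X|,|Y|\ge(1/2-\alpha)n$.}
Take $F$ from Theorem~\ref{thm:forest} with $W=\varnothing$. It has $k=n/2-o(n)$ paths, of which $o(n)$ are single vertices. So all but $o(n)$ vertices are ends of non-trivial paths. For $y\in V$, put
\[
Q_y=\{y'\in V:|N(y')\setminus N(y)|\le\alpha n\}.
\]
Orient the paths independently and uniformly at random. Let $A$ and $B$ be the sets of last and first vertices, respectively. By Hoeffding's inequality, we can fix an outcome in which
\begin{equation}\label{eq:half}
|S\cap A|=|S|/2+o(n)\qquad\text{and}\qquad|S\cap B|=|S|/2+o(n)
\end{equation}
for all of the $O(n^2)$ sets $S$ of the form $N(y)$, $V\setminus N(y)$, $N(y')\setminus N(y)$ or $Q_y$.

Form a digraph on the paths, with an arc from $P$ to $P'\ne P$ if the last vertex of $P$ is adjacent to the first vertex of $P'$. All indegrees and outdegrees are at least $k/2-o(n)$. Take $\tau$ from Theorem~\ref{thm:KOT} for $\eta=1/3$, and put $\gamma=\alpha/5$ and $\nu=\gamma\tau$. It suffices to show that the digraph is a robust $(\nu,\tau)$-outexpander, since a directed Hamilton cycle gives a Hamilton cycle of $G$ containing $F$.

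If it is not, there are sets $X\subseteq A$ and $Y\subseteq B$ with $\tau k<|X|<(1-\tau)k$ and $|X|+|Y|>(1-\nu)k$ such that each $y\in Y$ has at most $\nu k+1$ neighbours in $X$. In particular, $Y$ is non-empty. Each $y\in Y$ has at least $k/2-o(n)$ neighbours in $A$, so $|X|\le k/2+\nu k+o(n)$. By averaging, some vertex of $X$ has at most $\gamma k+O(1)$ neighbours in $Y$, so similarly $|Y|\le k/2+\gamma k+o(n)$. It follows that
\[
|X|,\,|Y|\ge k/2-2\gamma k-o(n).
\]

Fix $y\in Y$. It is adjacent to all but $3\gamma k+o(n)$ vertices of $A\setminus X$. Hence each $y'\in Y$ has at most $4\gamma k+o(n)$ neighbours in $A\setminus N(y)$, and~\eqref{eq:half} gives $y'\in Q_y$. Using~\eqref{eq:half} again,
\[
|Q_y|\ge2|Y|-o(n)\ge(1/2-\alpha)n,\qquad
|V\setminus N(y)|\ge2(|X|-\nu k)-o(n)\ge(1/2-\alpha)n.
\]
But $e(Q_y,V\setminus N(y))\le\alpha n^2$, contrary to the assumption of this case.

\medskip
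\noindent\textbf{Case 3: $\kappa=1/2$, and there are sets $X,Y$ of size at least $n/2-o(n)$ with $e(X,Y)=o(n^2)$.}
All but $o(n)$ vertices of $X$ have $o(n)$ neighbours in $Y$. Since $\delta(G)\ge n/2$, we have $|Y|=n/2+o(n)$, and these vertices are adjacent to all but $o(n)$ vertices outside $Y$. The same holds with $X$ and $Y$ exchanged.

We may assume that $|X\cap Y|$ is either $o(n)$ or $\Omega(n)$. In the first situation, $Y$ differs from $V\setminus X$ in $o(n)$ vertices. In the second, some vertex has $o(n)$ neighbours in $X\cup Y$, so $Y$ differs from $X$ in $o(n)$ vertices. Thus $V$ has a partition $A\cup B$ into parts of size $n/2+o(n)$ of one of two types:
\begin{itemize}
\item \emph{two cliques}: all but $o(n^2)$ pairs inside the parts are edges;
\item \emph{bipartite}: all but $o(n^2)$ pairs between the parts are edges.
\end{itemize}

The \emph{target} of a vertex is its own part in the first type and the opposite part in the second. Let $G_0$ consist of the edges joining vertices to their targets. All but $o(n)$ vertices are adjacent to all but $o(n)$ vertices of their targets; call these vertices \emph{typical}. Simultaneously move every vertex with fewer than $n/4$ neighbours in its target to the other part, and update $G_0$. Only $o(n)$ vertices move, so now
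\[
\delta(G_0)\ge n/5\qquad\text{and}\qquad e(G_0)=n^2/4-o(n^2).
\]

Call a colour \emph{large} if it appears on at least $n/10$ edges of $G_0$, and \emph{small} otherwise. Let $q$ be the number of large colours. We may assume one of the following:
\begin{enumerate}
\item[(a)] $\max\{d-q,0\}=o(n)$, in which case we put $\rho=\max\{d-q,0\}$;
\item[(b)] $d-q\ge\varepsilon n$ for a fixed $\varepsilon>0$, in which case we put $\rho=0$.
\end{enumerate}
Every vertex meets at least $\rho$ edges of $G$ with small colours. We secure these colours first, while also dealing with parity and balance. An edge or path is \emph{crossing} if it has one end in each part.

\begin{claim}\label{cl:rare}
There is a linear forest $F_0\subseteq G$ with $o(n)$ edges and at least $\rho$ small colours, with the following property. In the two cliques type, $F_0$ has an even number of crossing edges, and one of its paths has exactly one. In the bipartite type, $e(F_0[A])-e(F_0[B])=|A|-|B|$.
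\end{claim}

\begin{poc}
For any set $\Sigma$ of linear size, Lemma~\ref{lem:onesided} gives a rainbow matching $M_0$ of $\rho$ small-coloured edges, all meeting $\Sigma$. We specify $\Sigma$ in each case.

In the two cliques type, $G$ is $2$-connected, so it has disjoint crossing edges $e_1,e_2$ by K\H{o}nig's theorem. Take $\Sigma=V\setminus(e_1\cup e_2)$. Each edge of $M_0$ meets at most one of $e_1,e_2$. If $M_0$ has no crossing edge, add both $e_1$ and $e_2$. If it has a positive even number, add neither. If it has an odd number, fix one of them and add an $e_i$ disjoint from it. In each case we obtain a suitable $F_0$.

In the bipartite type, assume that $g=|A|-|B|\ge0$. Let $\mu_A$ and $\mu_B$ be the matching numbers of $G[A]$ and $G[B]$. If $\mu_A\ge\mu_B+g$, take $\Sigma=B$. Then $M_0$ has no edge inside $A$ and has $y\le\mu_B$ edges inside $B$. Add a matching of $y+g$ edges from $G[A]$. Vertices of $B$ still have degree at most one, so the result is a linear forest.

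Now suppose that $\mu_A<\mu_B+g$. By Dirac's theorem $G$ has a Hamilton cycle, and this cycle has at least $g$ edges inside $A$. Let $J$ be a set of $g$ of them, and take $\Sigma=A\setminus V(J)$. Then $M_0$ has no edge inside $B$ and has $x\le\mu_A$ edges inside $A$. If $x\ge g$, add a matching of $x-g$ edges from $G[B]$, as before. If $x<g$, note that $M_0$ covers at most $x$ vertices of $V(J)$. Remove $x$ edges from $J$, including an edge at each such vertex, and add the rest of $J$ to $M_0$. All degrees are at most two, and every edge of $M_0$ has an endpoint of degree one. So this is a linear forest, and it has exactly $g$ edges inside $A$.
\end{poc}

Join each non-typical vertex by edges of $G_0$ to currently isolated typical vertices, until it has degree two in $F_0$. This is possible because $\delta(G_0)\ge n/5$. The conclusions of Claim~\ref{cl:rare} persist, and now all ends of $F_0$ are typical.

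The subgraph of $G_0$ induced by the isolated vertices of $F_0$ has $n-o(n)$ vertices and minimum degree at least $n/2-o(n)$. By Lemma~\ref{lem:matching}, it has a rainbow matching $M$ with $n/2-o(n)$ edges. Put $F=F_0\cup M$. Call an edge of $M$ \emph{free} as long as it is a component of $F$.

While $F$ has fewer than $d$ colours, add a missing edge of $G_0$ joining two free edges. Since $M$ already has $d-o(n)$ colours, there are only $o(n)$ steps. So at every step the free edges cover all but $o(n)$ vertices. We check that a suitable edge always exists. In case (a), $F$ has at least $d-q$ small colours, so some large colour is missing, and all but $o(n)$ of its edges in $G_0$ are suitable. In case (b), the colours of $F$ appear on at most
\[
qn/2+(d-q)n/10\le n^2/4-2\varepsilon n^2/5+o(n^2)
\]
edges of $G_0$. Hence $G_0$ has $\Omega(n^2)$ missing edges, and all but $o(n^2)$ of them are suitable.

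We now have a linear forest $F$ with at least $d$ colours and typical ends. All but $o(n)$ of its paths are free edges. It remains to join the paths. We count an isolated vertex as two ends, so that $A$ contains $2|A|-2e(F[A])-e_F(A,B)$ ends, and similarly for $B$.

In the bipartite type these two numbers are equal. So there are equally many paths with both ends in $A$ and with both ends in $B$, and there are $o(n)$ of each. Pair them up, and join each pair through a different free edge; typicality leaves $\Omega(n)$ choices each time. All paths are now crossing. Orient them from $A$ to $B$. Each end is adjacent to all but $o(n)$ ends in the other part, so Theorem~\ref{thm:GH} joins the paths into a Hamilton cycle.

In the two cliques type, the number of crossing paths is even, positive and $o(n)$. Join pairs of them through free edges in $B$ until exactly two remain, with ends $a_1,a_2\in A$ and $b_1,b_2\in B$. There are $\Omega(n)$ paths with both ends in $A$. Add a dummy path with ends $a_1,a_2$ to this family, orient all its members arbitrarily, and use Theorem~\ref{thm:GH} to join them into a cycle. Removing the dummy leaves an $a_1$--$a_2$ path containing all the others. Do the same in $B$. Together with the two crossing paths, this gives a Hamilton cycle containing $F$.

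In all three cases $G$ has a Hamilton cycle with at least $d$ colours. This contradiction proves Theorem~\ref{thm:exact}.\qed

\section{Colourful Hamilton cycles in nearly complete graphs}\label{sec:dense}

When $k$ is small, there are too few ends for Lemma~\ref{lem:augment}. We instead obtain a forest with $d-1$ edges from Theorem~\ref{thm:BMMP}. By Lemma~\ref{lem:extend}(ii), the only obstacle to extending it is its isolated vertices.

\subsection{Removing isolated vertices}

We prove Theorem~\ref{thm:isolated} by contradiction. One isolated vertex will be used to release a colour. A second will show that this colour often joins an end to the middle of a three-vertex path. One of these middle vertices can be turned into an end, which leads to a better forest.

\begin{proof}[Proof of Theorem~\ref{thm:isolated}]
Note that $d\ge7k$. Let $i$ be the least number of isolated vertices in a rainbow linear forest with $d-1$ edges, and let $\cF$ be the family of forests attaining it. Suppose that $i\ge2$. An edge of a forest is \emph{pendant} if it contains an end.

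\begin{claim}\label{cl:nogain}
No rainbow linear forest has $d$ edges and at most $i$ isolated vertices.
\end{claim}

\begin{poc}
Let $F$ be such a forest. It has $k$ paths and at most $2k$ pendant edges. Deleting a non-pendant edge isolates no vertex, so $F$ has exactly $i$ isolated vertices. Let $v$ be one of them.

At most $4k$ vertices are ends or are adjacent in $F$ to an end. Since $d>6k$, some neighbour $z$ of $v$ is not among these vertices, and has the further property that $\chi(vz)$ is on no pendant edge. Let $e$ be the edge of $F$ with colour $\chi(vz)$. If there is none, let $e$ be any non-pendant edge not containing $z$. In either case $z\notin e$. Both edges of $F$ at $z$ are non-pendant, and one of them, say $e'$, is disjoint from $e$. Then $F-e-e'+vz$ is a rainbow linear forest with $d-1$ edges and $i-1$ isolated vertices, a contradiction.
\end{poc}

A \emph{cherry} is a component with exactly three vertices, and its middle vertex is a \emph{centre}. A component is \emph{long} if it has at least three vertices. If $a$ is an end of a long component, let $a^+$ and $a^{++}$ be the next two vertices along it.

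\begin{claim}\label{cl:moves}
Let $F\in\cF$ have $m$ long components, and let $v$ be isolated in $F$.
\begin{enumerate}
\item[(i)] Every missing edge at $v$ joins $v$ to a centre.
\item[(ii)] Let $D_F(v)$ be the set of ends $a$ of long components such that $\chi(aa^+)=\chi(vw)$ for some end $w$. Then $|D_F(v)|\ge m+1$. For any such $a$ and $w$, the forest $F-aa^++vw$ belongs to $\cF$, has the same colours as $F$, and has $a$ as an isolated vertex.
\end{enumerate}
\end{claim}

\begin{poc}
Let $vz$ be missing. By Claim~\ref{cl:nogain}, $z$ is not an end. If a neighbour $y$ of $z$ in $F$ were not an end, then $F-yz+vz$ would have fewer than $i$ isolated vertices. This proves (i).

Suppose that $F$ has $m_2$ components with two vertices. It has $i+2m_2+2m$ ends and $k+1=i+m_2+m$ paths. Hence $v$ is adjacent to at least
\[
(i+2m_2+2m-1)-(k-1)=m_2+m+1
\]
ends. For each such end $w$, part (i) shows that $\chi(vw)$ appears on an edge $e$ of $F$. The forest $F-e+vw$ is rainbow and linear, so $e$ is pendant by the minimality of $i$. Different ends $w$ give different edges $e$, and at most $m_2$ of these edges are components. Thus $|D_F(v)|\ge m+1$.

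Finally, $w\ne a$ because $\chi$ is proper. In passing to $F-aa^++vw$, the vertex $v$ ceases to be isolated and only $a$ becomes isolated. So this forest lies in $\cF$.
\end{poc}

Choose $F\in\cF$ and an isolated vertex $v_1$ of $F$ so that the number $j$ of missing edges at $v_1$ is as large as possible. By~\eqref{eq:count}, $j\ge1$. These edges lead to the centres of $j$ cherries. Let $\Gamma$ be the set of the $2j$ colours on these cherries. For $c\in\Gamma$, write $a_cx_c$ for the edge of $F$ with colour $c$, where $x_c$ is the centre, and put
\[
F^c=F-a_cx_c+v_1x_c.
\]
Then $F^c\in\cF$, the vertex $a_c$ is isolated in $F^c$, and $c$ is missing from $F^c$. Moreover, $F^c$ has the same ends, the same centres and the same number $m$ of long components as $F$.

Let $v_2\ne v_1$ be isolated in $F$, and put $U=D_F(v_2)$. For $u\in U$, let $w_u$ be the end with $\chi(v_2w_u)=\chi(uu^+)$. No $a_c$ belongs to $U$, as otherwise $F^c$ would have a missing edge from $v_2$ to an end, contrary to Claim~\ref{cl:moves}(i). So the component of $F$ containing a vertex $u\in U$ is also a component of every $F^c$. By Claim~\ref{cl:moves}(ii),
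\[
F^c_u=F^c-uu^++v_2w_u
\]
belongs to $\cF$, has $u$ as an isolated vertex, and misses $c$.

\begin{claim}\label{cl:centres}
Each $u\in U$ is joined to centres of $F$ by at least $j$ edges with colours in $\Gamma$.
\end{claim}

\begin{poc}
The vertex $u$ is isolated in $F-uu^++v_2w_u\in\cF$, which has the same colours as $F$. By the maximality of $j$, at most $j$ edges at $u$ have colours missing from $F$. So at least $d-j$ of the $d-1$ colours of $F$ appear at $u$, and at least $j+1$ of these belong to $\Gamma$.

Consider an edge $uz$ of colour $c\in\Gamma$ with $z\ne u^{++}$. There are at least $j$ such edges. By Claim~\ref{cl:moves}(i), $z$ is a centre of $F^c_u$. A centre of $F^c_u$ is either a centre of $F^c$, or $u^{++}$, or $w_u$. Suppose that $z=w_u$. If $w_u$ lay in the component of $F^c$ containing $u$, that component would be a cherry and we would have $z=u^{++}$. So $u$ and $w_u$ are ends of different components of $F^c$, and $F^c+uw_u$ contradicts Claim~\ref{cl:nogain}. Hence $z$ is a centre of $F^c$, and so of $F$.
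\end{poc}

By Claim~\ref{cl:centres}, some $c\in\Gamma$ appears on at least $|U|/2\ge(m+1)/2$ edges from $U$ to centres. These centres are distinct because $\chi$ is proper. On the other hand, $D_{F^c}(a_c)$ has at least $m+1$ vertices, so it meets at least $(m+1)/2$ of the $m$ long components of $F^c$. Therefore $F^c$ has a cherry $yzy'$ such that
\[
y\in D_{F^c}(a_c)\qquad\text{and}\qquad\chi(uz)=c\ \text{ for some }u\in U.
\]
Here $u\notin\{y,y'\}$ because $c$ is missing from $F^c$, and $u\ne a_c$.

Let $w$ be the end of $F^c$ with $\chi(a_cw)=\chi(yz)$, and put $F'=F^c-yz+a_cw\in\cF$. The colour $c$ is missing from $F'$, and $z$ is an end of $F'$ whose component is contained in $\{z,y',a_c\}$. If $w\ne u$, then $u$ is an end of another component, so $F'+uz$ contradicts Claim~\ref{cl:nogain}.

If $w=u$, consider instead
\[
F'-uu^++uz+v_2w_u.
\]
The first two changes create the path $a_cuzy'$. The last attaches the isolated vertex $v_2$ to $w_u$, which is still an end since $w_u\notin\{u,z\}$. This is a rainbow linear forest with $d$ edges and at most $i$ isolated vertices, again contradicting Claim~\ref{cl:nogain}. Hence $i\le1$.
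\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

If $k>n/8$, Theorem~\ref{thm:exact} applies. So assume that $k\le n/8$.

The complement of $G$ has maximum degree at most $k-1$. By Vizing's theorem, we can extend $\chi$ to a proper edge-colouring of $K_n$ by using at most $k$ new colours on the complement. If at most $k-1$ new colours are used, Theorem~\ref{thm:BMMP} gives a rainbow path with $n-2$ edges, at most $k-1$ of which lie outside $G$. If exactly $k$ are used, there are at least $d+k=n$ colours in all. Then Theorem~\ref{thm:BMMP} gives a rainbow path with $n-1$ edges, at most $k$ of which lie outside $G$.

In either case $G$ contains a rainbow linear forest with $n-k-1=d-1$ edges. By Theorem~\ref{thm:isolated}, it contains one with at most one isolated vertex. This forest has $k+1$ paths, so it lies on a Hamilton cycle by Lemma~\ref{lem:extend}(ii).\qed

\section{Colourings with few colours on every Hamilton cycle}\label{sec:constructions}

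\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
For even $n$, take $d$ perfect matchings from a $1$-factorisation of $K_n$ and give each its own colour.

The second colouring is that of Maamoun and Meyniel~\cite{MM}. Let $n=2^t$ with $t\ge2$, identify the vertices with $\mathbb F_2^t$, and give $xy$ the colour $x+y$. The colours along any Hamilton cycle sum to zero, as do the $n-1$ non-zero vectors. If a Hamilton cycle used all $n-1$ colours, its one repeated colour would therefore be zero, which is impossible.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

For large even $n$ and $n/2\le d\le n-Cn^{4/5}$, Theorem~\ref{thm:exact} and Proposition~\ref{prop:sharp} show that the number of colours guaranteed by minimum degree $d$ is exactly $d$. For $n-Cn^{4/5}<d\le n-2$, we have only shown that it is $d-1$ or $d$. We expect the larger value, but have not proved it.

\begin{conjecture}
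For sufficiently large $n$, every properly edge-coloured Dirac graph $G$ on $n$ vertices has a Hamilton cycle with at least $\min\{\delta(G),n-2\}$ distinct colours.
\end{conjecture}

When $n$ is odd, any proper edge-colouring of a graph with minimum degree $d$ uses at least $d+1$ colours, and $d+1$ colour classes of a near-$1$-factorisation of $K_n$ show that there need be no more. It would be interesting to know whether $d+1$ colours can then always be found on a Hamilton cycle, at least when $n/2\le d\le(1-\varepsilon)n$.

\end{document}
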